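\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofof}{\noindent\textbf{Proof.} }
\newcommand{\finish}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\Large\textbf{Velocity tracking by a localized force for stochastic\\[1mm]
Newtonian and second grade fluids}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the velocity tracking problem for stochastic incompressible fluids when the control is an adapted force supported in an arbitrarily small open set. The target is another solution driven by the same noise. The noise is bounded and analytic in space, and it may be degenerate and multiplicative. For the Navier--Stokes equations we prove that the target can be reached exactly, with probability one, from any initial velocity, in any time and at any viscosity. This holds on the torus in dimensions two and three, and in a square with the Navier-slip condition. For two-dimensional second grade fluids with a small modulus $\alpha$, the error can be made to decay exponentially at a rate of order $1/\alpha$, with finite expected cost on an infinite horizon. The main tool is an explicit feedback law that uses no information about the future of the target.
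\end{abstract}

\section{Introduction}

We consider an incompressible fluid whose velocity $Y$ obeys
\begin{equation}\label{state}
\left\{
\begin{array}{l}
d(Y-\alpha\Delta Y)=\bigl(\nu\Delta Y-\curl(Y-\alpha\Delta Y)\times Y-\nabla\pi+f+U\bigr)\,dt+G(t,Y)\,dW_t,\\[1mm]
\mathrm{div}\,Y=0 .
\end{array}\right.
\end{equation}
The fluid is of second grade if $\alpha>0$ and Newtonian if $\alpha=0$. Here $\nu>0$, $f$ is a given force and $W$ is a Wiener process. The control $U$ is \emph{adapted}: it may use the past of the noise, but not its future. Its task is to make $Y$ follow a desired velocity $Y_d$.

For $\alpha>0$ the state equation was solved in \cite{RS,CC16}. Chemetov and Cipriano \cite{CC17} studied its optimal control, the model cost being
\begin{equation}\label{cost}
\E\int_0^T\bigl(\|Y-Y_d\|^2+\lambda\|U\|^2\bigr)\,dt+\E\,h(Y(T)).
\end{equation}
They derived a first order optimality condition for a force acting in the whole domain, provided the noise is weak, the time is short or the viscosity is large. Third grade fluids and boundary controls were treated later in \cite{TC,KC,CC25}. Optimality conditions describe a best control, but they do not say how well it performs. The underlying question is whether a randomly forced fluid can really be made to follow its target, and whether a force acting on a small part of it is enough.

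Without noise the answer is known for Newtonian fluids. Coron and Fursikov \cite{CF} proved on closed surfaces that a localized force can bring any initial velocity exactly onto a prescribed trajectory in any time. See \cite{FI} for dimension three and \cite{C96,CMS} for the Navier-slip condition. For second grade fluids, approximate controllability by finitely many Fourier modes is proved in \cite{NR}.

These exact controls cannot be applied path by path to \eqref{state}. They are computed from an adjoint equation, which is solved backwards along the whole target trajectory, so they are not adapted. The Riccati feedback of \cite{BRS} has the same defect. This does no harm in the study of mixing \cite{Sh,LXZ}, but a controller cannot implement such a force. Explicit feedbacks of the type used in \cite{AT} are adapted, but they need actuators spread over the domain. The stochastic Carleman estimates of \cite{TZ} require a second control, which acts on the noise term everywhere. With a single localized control, the results of \cite{Lu,HLP} concern the rest state of heat equations whose lower order linear coefficients do not depend on $x$. The linearization of \eqref{state} along a random flow is not of this kind.

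Our purpose is to prove the stochastic version of the Coron--Fursikov theorem, together with a counterpart for second grade fluids. The target $Y_d$ is an uncontrolled solution of \eqref{state}, and $U$ is supported in an arbitrary open set. The viscosity, the intensity of the noise and the initial velocities are arbitrary. Theorems \ref{main} and \ref{three} give the following.
\begin{itemize}
\item If $\alpha=0$, then for every $T>0$ an adapted control achieves $Y(T)=Y_d(T)$ almost surely. In dimension three the two flows merge before $T$ and before either can blow up.
\item In dimension two, if $\alpha>0$ is small, then $Y-Y_d$ can be made to decay like $e^{-c_0t/\alpha}$. For these $\alpha$, and for $\alpha=0$, the integral in \eqref{cost} can be made finite with $T=\infty$.
\item In dimension two and for every $\alpha\ge0$, random terminal velocities can be approached in mean square.
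\end{itemize}
We know of no earlier result on exact controllability to random trajectories of the stochastic Navier--Stokes equations by a localized adapted force, even a local one. We assume that $f$ and $G$ are analytic in space, which includes the usual forcing of finitely many Fourier modes. Proposition \ref{nogo} shows that the first assertion is false for general bounded smooth $G$.

The proof has three steps. The main one is the local analysis of the feedback
\begin{equation}\label{feedback}
U=-\nu N^2\chi\,S_N^2(Y-Y_d).
\end{equation}
Here $\chi$ is a cut-off function of the control region and $S_N$ is the Fourier multiplier with symbol $\exp(\rho(N-|k|)^+)$. In the norm defined by $S_N$, viscosity and feedback together damp the error at a rate of order $N^2$. Any target with radius of analyticity $2\rho$ amplifies it at a rate of order $N$ only, whatever its future may be. For $\alpha=0$ we let $N\to\infty$ in finite time, and for $\alpha>0$ we take $N=\alpha^{-1/2}$. The second step brings $Y$ close to $Y_d$ by Coron's return method \cite{C96,CF}. It takes so little time that the noise hardly acts. These two steps succeed with probability at least $1/2$, and the third step repeats them after each failure.

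Several ingredients come from earlier work. Lyapunov functions that give extra weight to low frequencies were used by Xiang \cite{Xi} to stabilize the deterministic fluid at rest, and gains that blow up at the final time appear in \cite{CN,Xi}. Analyticity replaces Carleman estimates in \cite{AEWZ,EMZ}, and it is used in \cite{BBJ} for approximate data assimilation from local observations. Our analyticity estimate adapts the method of \cite{FT,Ma}.

Section \ref{s2} fixes the setting, and Section \ref{s3} contains the deterministic inequalities. Section \ref{s4} treats the state equation. The feedback is analysed in Section \ref{s5} and the return method in Section \ref{s6}. The main results are stated and proved in Section \ref{s7}.

\section{Functional spaces and formulation of the problem}\label{s2}

Except in Theorem \ref{three}, the domain $\Oo$ is either the torus $\T^2=\mathbb{R}^2/2\pi\mathbb{Z}^2$, or the square $(0,\pi)^2$ with the Navier-slip condition
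\[
Y\cdot\mathrm{n}=0,\qquad(\mathrm{n}\cdot DY)\cdot\mathrm{t}=0 ,
\]
where $\mathrm n$ and $\mathrm t$ are the normal and the tangent, and $DY$ is the symmetric gradient. We treat the square by reflection, as usual. A field $y$ is identified with its extension to $\T^2$ in which $y_i$ is odd in $x_i$ and even in the other variable, and cut-off functions are extended evenly. All operators below respect these symmetries. Thus we always compute on $\T^2$, with normalized Lebesgue measure.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. The Fourier coefficients of $y$ are $\hat y(k)$, and $[y]=\hat y(0)$ is its mean. The Helmholtz projector is $\mathbb{P}$, and $P_n$ is the projection on the modes $|k|\le n$. Put
\[
\sigma(y)=y-\alpha\Delta y,\qquad Qy=\curl\sigma(y),\qquad B(y,z)=Qz\times y=(Qz)\,y^\perp ,
\]
where $y^\perp=(-y_2,y_1)$, and
\[
\|y\|_V^2=\|y\|^2+\alpha\|\nabla y\|^2,\qquad \|y\|_X^2=|[y]|^2+\|Qy\|^2 .
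\]
The spaces $V$ and $X$ consist of the divergence-free fields for which these norms are finite. They are subspaces of $L^2$ and $H^1$ if $\alpha=0$, and of $H^1$ and $H^3$ if $\alpha>0$. We also use $\|\cdot\|_V$ for forces that are not divergence free.

Let $\langle k\rangle=(1+\alpha|k|^2)^{1/2}$, and let $\Lambda$ be the multiplier with symbol $\Lambda_k=\min\{|k|,\alpha^{-1/2}\}$, so that $\Lambda_k=|k|$ if $\alpha=0$. For $y\in X$ and $k\ne0$,
\begin{equation}\label{symb}
|\widehat{Qy}(k)|=|k|\langle k\rangle^2|\hat y(k)|,\qquad \Lambda_k/\sqrt2\le|k|/\langle k\rangle\le\Lambda_k .
\end{equation}

The process $W$ is an $\mathbb{R}^m$-valued Wiener process on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfying the usual conditions. For each $y\in V$, the processes $f(t)$ and $G(t,y)=(g^1,\dots,g^m)(t,y)$ are progressively measurable. Their values are divergence-free fields of mean zero. We assume that there are constants $L,\rho_0>0$ such that, for all $t\ge0$, $y,z\in V$ and $k\in\mathbb{Z}^2$,

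\medskip
H1) $\ |\hat f(t)(k)|+|\hat G(t,y)(k)|\le Le^{-\rho_0|k|}$;

\smallskip
H2) $\ |\hat G(t,y)(k)-\hat G(t,z)(k)|\le L\sum_le^{-\rho_0|k-l|}\,|\hat y(l)-\hat z(l)|$.
\medskip

\noindent For example, one may take $g^i(y)=a_i(y)e_i$, where the $e_i$ are analytic fields and the $a_i$ are bounded Lipschitz functions of finitely many Fourier coefficients. No non-degeneracy is required.

Fix a nonempty open set $\Oo_c\subset\Oo$. A control $U$ is \emph{admissible} if it is progressively measurable, vanishes on $\Oo\setminus\Oo_c$, and satisfies $\int_0^t\|U\|_V^2\,ds<\infty$ a.s.\ for every $t$. A \emph{target} is a solution $Y_d$ of \eqref{state} with $U=0$, $Y_d(0)\in X$ and $[Y_d(0)]=0$. We write
\[
Z=Y-Y_d,\qquad q=QY,\qquad q_d=QY_d .
\]
The problem is to find an admissible control that drives $Z$ to zero.

The hypotheses are preserved, with the same constants, if we restart the clock at a stopping time and condition on an event known at that time. Statements proved at time $0$ for $\mathcal F_0$-measurable data will be used in this way without further comment. The constants $C,c>0$ may depend on $\nu,L,\rho_0$ and $\Oo_c$. Unless we say otherwise, they are uniform in $\alpha\in[0,1]$. The letter $\M$ stands for a continuous local martingale starting from zero.

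\section{Preliminaries}\label{s3}

We begin with the nonlinear term. Clearly $(B(y,z),y)=0$.

\begin{lemma}\label{nonlin}
For divergence-free fields $y$ and $z$,
\begin{equation}\label{ident}
(B(y,z),z)=(z\cdot\nabla y,z)-\alpha\bigl(\curl z,\ \Delta y^\perp\cdot z+2\nabla y^\perp:\nabla z\bigr).
\end{equation}
If $\alpha\le1$, then
\begin{equation}\label{B1}
|(B(y,z),z)|\le C\min\bigl\{\|\Lambda^2Qy\|,\ \alpha^{-1/2}\|Qy\|\bigr\}\,\|z\|_V^2 .
\end{equation}
If $\varphi=P_N\varphi$ is divergence free and $\alpha N^2\le1$, then
\begin{equation}\label{B2}
|(B(y,z)+B(z,y),\varphi)|\le CN\sum_{j+k+l=0}\langle j\rangle|\hat y(j)|\;\langle l\rangle|\hat z(l)|\;|\hat\varphi(k)| .
\end{equation}
\end{lemma}

\proofof It suffices to consider smooth fields. Let $\zeta=\curl z$. Then
\[
(B(y,z),z)=(\zeta,y^\perp\cdot z)-\alpha(\zeta,\Delta(y^\perp\cdot z)).
\]
Since $\zeta z^\perp=z\cdot\nabla z-\nabla|z|^2/2$, the first term equals $(z\cdot\nabla y,z)$. In the second term, $y^\perp\cdot\Delta z=y\cdot\nabla\zeta$ is orthogonal to $\zeta$. This proves \eqref{ident}.

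For $0<\alpha\le1$, Ladyzhenskaya's inequality gives $\|z\|_{L^4}\le C\alpha^{-1/4}\|z\|_V$. Hence, also for $\alpha=0$,
\[
|(B(y,z),z)|\le C\bigl(\|\nabla y\|_\infty+\alpha^{1/4}\|\Delta y\|_{L^4}\bigr)\|z\|_V^2 .
\]
By \eqref{symb}, $\|\nabla y\|_\infty\le\sum_{k\neq0}\langle k\rangle^{-2}|\widehat{Qy}(k)|$. We bound this sum by the Cauchy--Schwarz inequality, using either $\langle k\rangle^{-2}\le\Lambda_k^2|k|^{-2}$ or $\sum\langle k\rangle^{-4}\le C/\alpha$. Next, $H^{1/2}\subset L^4$ and $\alpha^{1/4}|k|^{3/2}\langle k\rangle^{-2}\le\Lambda_k$, so $\alpha^{1/4}\|\Delta y\|_{L^4}\le C\|\Lambda Qy\|$. Since $1\le\Lambda_k\le\alpha^{-1/2}$ for $k\ne0$, we obtain \eqref{B1}.

Finally, $(B(z,z),\varphi)=-(B(\varphi,z),z)$. Apply \eqref{ident} with $\varphi$ in place of $y$, and polarize in $z$. The resulting trilinear form has a symbol bounded by
\[
C|k|\bigl(1+\alpha|k|(|j|+|l|)+\alpha|j||l|\bigr).
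\]
For $|k|\le N\le\alpha^{-1/2}$ this is at most $CN\langle j\rangle\langle l\rangle$.\finish

We need the classical propagation of smallness for analytic functions (\cite{Ve}, see also \cite{AEWZ}). In the periodic case it reads as follows.

\begin{lemma}\label{small}
Let $E\subset\T^2$ be a disc and $\rho>0$. There are $C>0$ and $\vartheta\in(0,1)$, depending on $E$ and $\rho$, such that every trigonometric polynomial $p$ satisfies
\[
\|p\|\le C\,\|p\|_{L^2(E)}^{\vartheta}\Bigl(\sum_ke^{2\rho|k|}|\hat p(k)|^2\Bigr)^{(1-\vartheta)/2}.
\]
\end{lemma}

Fix $\chi\in C_c^\infty(\Oo_c)$ with $0\le\chi\le1$ and $\chi=1$ on a disc $E$. Given $\rho>0$, let $S_N$ be the multiplier with symbol $s_k=\exp(\rho(N-|k|)^+)$. Then
\begin{equation}\label{weight}
1\le s_k\le e^{\rho N},\qquad s_k\le s_l\,e^{\rho\min\{|k\pm l|,N\}} .
\end{equation}
The next inequality is the source of the damping.

\begin{lemma}\label{coerc}
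For each $\rho>0$ there are $\gamma>0$ and $N_0$ such that, for $N_0\le N\le\alpha^{-1/2}$ and $z\in H^1$,
\[
\|\nabla S_Nz\|^2+N^2\int\chi\,|S_N^2z|^2\,dx\ \ge\ \gamma N^2\|S_Nz\|_V^2 .
\]
\end{lemma}

\proofof Put $p=S_N^2z$, $a=\|S_Nz\|$ and $b^2=\int\chi|p|^2dx$. For $|k|>N$ we have $s_k=1$, so $\|p-P_Np\|\le a$. It follows that $\|P_Np\|_{L^2(E)}\le a+b$. For $|k|\le N$ we have $e^{\rho|k|}s_k=e^{\rho N}$, so
\[
\sum_{|k|\le N}e^{2\rho|k|}|\hat p(k)|^2\le e^{2\rho N}a^2 .
\]
Lemma \ref{small} now gives $\|P_Np\|\le Ce^{(1-\vartheta)\rho N}(a+b)$. With $n=\vartheta N/2$ and $N$ large, we deduce
\[
\|P_nS_Nz\|\le e^{-\rho(N-n)}\|P_Np\|\le Ce^{-\vartheta\rho N/2}(a+b)\le\tfrac12(a+b).
\]
Therefore $a^2\le\frac12(a^2+b^2)+n^{-2}\|\nabla S_Nz\|^2$, that is,
\[
N^2a^2\le N^2b^2+8\vartheta^{-2}\|\nabla S_Nz\|^2 .
\]
Since $\alpha N^2\le1$, the assertion holds with $\gamma=(1+8\vartheta^{-2})^{-1}$.\finish

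\section{Well-posedness and analyticity for the state equation}\label{s4}

We use the standard existence theory in the following form.

\begin{proposition}\label{wp}
Let $Y(0)$ be $\mathcal F_0$-measurable with values in $X$, and let $U$ be admissible. Then \eqref{state} has a pathwise unique global adapted solution with continuous paths in $X$. The same holds if $U$ contains a term $\mathcal K(t)Y$, where the linear operators $\mathcal K(t)$ are progressively measurable and locally bounded for the norm $\|\cdot\|_V$.
\end{proposition}

See \cite{GZ} for $\alpha=0$ and \cite{RS,CC16} for $\alpha>0$. The proofs combine Galerkin approximations, the a priori bound \eqref{ens} below and local monotonicity. They are not affected by periodicity or by the Lipschitz term $\mathcal K(t)Y$, and moment conditions on the data are removed by localization.

By \eqref{ident}, $[B(Y,Y)]=0$. Hence $d[Y]=[U]\,dt$, and in particular $[Y_d]=0$ at all times. The function $q$ solves
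\begin{equation}\label{vort}
dq+(Y\cdot\nabla q+\nu\mathcal Aq)\,dt=\curl(f+U)\,dt+\curl G(t,Y)\,dW_t ,
\end{equation}
where $\mathcal A$ has symbol $|k|^2/\langle k\rangle^2$. It\^o's formula applies to $\|q\|^2$, because \eqref{vort} is parabolic if $\alpha=0$ and is a transport equation with Lipschitz velocity if $\alpha>0$. Since $|(\curl U,q)|\le\|U\|_V(\mathcal Aq,q)^{1/2}$ and $(1+\alpha)(\mathcal Aq,q)\ge\|q\|^2$, we get
\begin{equation}\label{ens}
d\|q\|^2+2c\|q\|^2dt\le C(1+\|U\|_V^2)\,dt+d\M,\qquad d\langle\M\rangle\le C\|q\|^2dt .
\end{equation}
We shall often use the maximal inequality for a nonnegative local supermartingale $\mathcal E$:
\begin{equation}\label{ville}
P\bigl(\sup\nolimits_t\mathcal E(t)\ge r\bigr)\le\E\,\mathcal E(0)/r .
\end{equation}

\begin{lemma}\label{energy}
If $\|U\|_V\le\kappa$ for a constant $\kappa$, there is a random variable $K\ge0$ with $\E K\le C$ such that
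\[
\|q(t)\|^2+c\int_0^t\|q\|^2ds\le\|q(0)\|^2+C(1+\kappa^2)t+K\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\proofof In \eqref{ens} choose $\eps>0$ such that $\eps\,d\langle\M\rangle\le c\|q\|^2dt$, and put $K=\sup_t(\M-\eps\langle\M\rangle)$. Applying \eqref{ville} to $\exp(2\eps\M-2\eps^2\langle\M\rangle)$ gives $P(K>r)\le e^{-2\eps r}$.\finish

A second grade fluid does not become analytic. However, its Fourier coefficients do decay exponentially up to the frequency $\alpha^{-1/2}$, and this is all we need.

\begin{lemma}\label{analytic}
Let $\alpha\le1$ and $R\ge1$. For all sufficiently small $\tau\in(0,\rho_0/4]$, depending on $R$ but not on $\alpha$, every solution with $U=0$ and $\|q(0)\|\le R$ satisfies
\[
P\Bigl(\sup_{t\le2\tau}\|e^{t\Lambda}q(t)\|>2R\Bigr)\le\frac1{10}.
\]
\end{lemma}

\proofof Let $\mu$ be the multiplier with symbol $\mu_k=\exp(t\min\{\Lambda_k,n\})$. By monotone convergence it suffices to prove the bound for $\mu q$, uniformly in $n$. Since $(Y\cdot\nabla\mu q,\mu q)=0$,
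\[
|(\mu(Y\cdot\nabla q),\mu q)|\le\sum_{j+l=k,\ j\ne0}|\mu_k-\mu_l|\;|\hat Y(j)\cdot l|\;|\hat q(l)|\;\mu_k|\hat q(k)| .
\]
Here $\hat Y(j)\cdot l=\hat Y(j)\cdot k$, and $\mu_k=\mu_l$ if both $|k|$ and $|l|$ exceed $\alpha^{-1/2}$. So in every nonzero term we have $|\hat Y(j)\cdot l|\le|\hat Y(j)|\Lambda_k$. Moreover $|\mu_k-\mu_l|\le\mu_j\mu_l$, and \eqref{symb} gives $|\hat Y(j)|\le|j|^{-3/2}\Lambda_j^{1/2}|\hat q(j)|$. The sum is therefore at most
\[
C\|\Lambda^{1/2}\mu q\|\,\|\mu q\|\,\|\Lambda\mu q\|\le C\|\mu q\|^{3/2}\|\Lambda\mu q\|^{3/2}.
\]
The time derivative of $\mu$ contributes at most $\|\mu q\|\|\Lambda\mu q\|$, while $(\mathcal A\mu q,\mu q)\ge\frac12\|\Lambda\mu q\|^2$. For $t\le\rho_0/2$, hypothesis H1) and Young's inequality thus give
\begin{equation}\label{ft}
d\|\mu q\|^2\le C(1+\|\mu q\|^6)\,dt+d\M,\qquad d\langle\M\rangle\le C\|\mu q\|^2dt .
\end{equation}
Stop when $\|\mu q\|$ reaches $2R$. If $\tau$ is small, this can happen before time $2\tau$ only if $\M$ reaches $R^2$. By Doob's inequality, the probability of that event is at most $C\tau$.\finish

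\section{Stochastic closed loop equation}\label{s5}

The error satisfies
\begin{equation}\label{err}
d\sigma(Z)=\bigl(\nu\Delta Z-B(Y_d,Z)-B(Z,Y_d)-B(Z,Z)-\nabla\pi+U\bigr)dt+\bigl(G(t,Y)-G(t,Y_d)\bigr)dW_t .
\end{equation}

\subsection{A Lyapunov inequality}

\begin{proposition}\label{lyap}
Let $\alpha\le1$, $0<\rho\le\rho_0/2$ and $R>0$, and let $\gamma$ be given by Lemma \ref{coerc}. There is $N_1\ge1$, independent of $\alpha$, with the following property. Let $N(t)$ be a nondecreasing $C^1$ function with $N_1\le N\le\alpha^{-1/2}$. On any stochastic interval on which $U$ is given by \eqref{feedback} and
\begin{equation}\label{good}
\|e^{2\rho\Lambda}q_d\|\le R,\qquad\|Z\|_V<e^{-3\rho N},
\end{equation}
we have $\|U\|_V\le1$ and
\begin{equation}\label{decay}
d\|S_NZ\|_V^2\le\bigl(2\rho N'-\nu\gamma N^2\bigr)\|S_NZ\|_V^2\,dt+d\M .
\end{equation}
\end{proposition}

\proofof In this proof $C$ may depend on $\rho$. We have $\|U\|_V\le CN^2e^{2\rho N}\|Z\|_V\le1$ for large $N$. Apply It\^o's formula to $\|S_NZ\|_V^2$, which amounts to testing \eqref{err} with $2S_N^2Z$. The time derivative of $S_N$ contributes at most $2\rho N'\|S_NZ\|_V^2$.

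\textit{1st step: viscosity and feedback.} By Lemma \ref{coerc},
\[
2(\nu\Delta Z+U,S_N^2Z)=-2\nu\|\nabla S_NZ\|^2-2\nu N^2\int\chi|S_N^2Z|^2dx\le-2\nu\gamma N^2\|S_NZ\|_V^2 .
\]

\textit{2nd step: convection.} Write $S_N^2Z=Z+\varphi$. Then $\varphi=P_N\varphi$ and $|\hat\varphi(k)|\le s_k^2|\hat Z(k)|$. When we test with $Z$, only $(B(Y_d,Z),Z)$ survives. By \eqref{B1} it is bounded by $CR\|Z\|_V^2$.

When we test with $\varphi$, we use \eqref{B2}. If $j+k+l=0$, then \eqref{weight} and $N\le\alpha^{-1/2}$ give $s_k^2\le s_ks_le^{\rho\Lambda_j}$. By Young's convolution inequality,
\[
|(B(Y_d,Z)+B(Z,Y_d),\varphi)|\le CN\|S_NZ\|_V^2\sum_{j\ne0}e^{\rho\Lambda_j}\langle j\rangle|\hat Y_d(j)|\le CRN\|S_NZ\|_V^2 .
\]
The last step uses $\langle j\rangle|\hat Y_d(j)|\le|j|^{-2}\Lambda_j|\hat q_d(j)|$, which follows from \eqref{symb}. In the same way,
\[
|(B(Z,Z),\varphi)|\le CN\|Z\|_V^2\sum_k|\hat\varphi(k)|\le CN^3e^{\rho N}\|Z\|_V\|S_NZ\|_V^2\le C\|S_NZ\|_V^2 .
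\]

\textit{3rd step: noise.} The It\^o correction is at most $\|S_N(G(t,Y)-G(t,Y_d))\|^2$. By H2), \eqref{weight} and $\rho\le\rho_0/2$, this is bounded by $C\|S_NZ\|^2$.

It remains to take $N_1$ so large that $C(1+RN)\le\nu\gamma N^2$ for $N\ge N_1$.\finish

\subsection{Extinction in finite time for Newtonian fluids}

\begin{proposition}\label{local0}
Let $\alpha=0$, $0<\rho\le\rho_0/2$ and $R,\tau>0$. Use the feedback \eqref{feedback} on $[0,\tau)$ with
\[
N(t)=N_2+(\tau-t)^{-2},
\]
where $N_2=N_2(\rho,R)$ is large. Let $\theta$ be the infimum of the times in $[0,\tau)$ at which \eqref{good} fails, with $\inf\emptyset=\infty$. Then $\|U\|\le1$ before $\theta$, we have $Z(\tau)=0$ on $\{\theta=\infty\}$, and
\[
P(\theta<\infty)\le P\Bigl(\sup_{t<\tau}\|e^{2\rho\Lambda}q_d(t)\|>R\Bigr)+e^{8\rho N(0)}\,\E\|Z(0)\|^2 .
\]
\end{proposition}

\proofof Since $N'\le2N^{3/2}$, we can choose $N_2\ge N_1$ so that $8\rho N'\le\nu\gamma N^2$. By \eqref{decay}, the process $\mathcal E=e^{6\rho N}\|S_NZ\|^2$, stopped at $\theta$, is a local supermartingale on $[0,\tau)$. It satisfies $\mathcal E(0)\le e^{8\rho N(0)}\|Z(0)\|^2$. Suppose that $\theta<\infty$ and that the first condition in \eqref{good} holds on all of $[0,\tau)$. Then $\mathcal E(\theta)\ge1$, so \eqref{ville} gives the estimate. On $\{\theta=\infty\}$ we have $\|Z(t)\|\le e^{-3\rho N(t)}\to0$ as $t\to\tau$.\finish

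\subsection{Exponential decay for second grade fluids}

For $\alpha>0$ the parameter $N$ cannot exceed $\alpha^{-1/2}$, so the feedback has to act for all time. The target then violates \eqref{good} again and again. We switch the feedback off during those periods.

\begin{proposition}\label{local1}
There are $\alpha_0\in(0,1]$ and $c_0>0$ with the following property. For each $0<\alpha\le\alpha_0$ there are $\eta\in(0,1)$ and $C_\alpha$ such that, whenever $\|q_d(0)\|\le R$, some adapted feedback supported in $\Oo_c$ satisfies $\|U\|_V\le C_\alpha\|Z\|_V$ and
\begin{equation}\label{expo}
\|Z(t)\|_V\le\|Z(0)\|_V\;e^{K-c_0t/\alpha}\qquad\text{for }t\le\theta=\inf\{s:\|Z(s)\|_V\ge\eta\}.
\end{equation}
Here $K\ge0$ is a random variable with $\E K\le C(R,\alpha)$.
\end{proposition}

\proofof The letter $K$ denotes random variables of the stated kind, which may change from line to line.

\textit{1st step: the switching rule.} By Lemma \ref{energy}, there is $C_1\ge1$, independent of $R$ and $\alpha$, such that
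\begin{equation}\label{avg}
\int_0^t(1+\|q_d\|^2)\,ds\le C_1t+K .
\end{equation}
Put $R_0=(2C_1)^{1/2}$. The set $\{s\le t:\|q_d(s)\|\le R_0\}$ then has measure at least $t/2-K$. Take $\tau$ from Lemma \ref{analytic} for the radius $R_0$, and set
\[
\rho=\tau/2,\qquad N=\alpha^{-1/2},\qquad\eta=e^{-3\rho N}.
\]
Let $t_1$ be the first time at which $\|q_d\|\le R_0$, and let $t_{j+1}$ be the first such time in $[t_j+2\tau,\infty)$. We apply \eqref{feedback} at those $t\in[t_j+\tau,t_j+2\tau)$ for which
\begin{equation}\label{on}
\sup_{t_j\le s\le t}\|e^{(s-t_j)\Lambda}q_d(s)\|\le2R_0 ,
\end{equation}
and we put $U=0$ at all other times. This rule is adapted, and $\|e^{2\rho\Lambda}q_d\|\le2R_0$ whenever the feedback is on.

\textit{2nd step: the feedback is on for a fixed fraction of the time.} The blocks $[t_j,t_j+2\tau)$ cover the set $\{\|q_d\|\le R_0\}$. Hence at least $t/(4\tau)-K$ of them are completed by time $t$. Let $\iota_j=1$ if \eqref{on} holds throughout the $j$-th block, and $\iota_j=0$ otherwise. By Lemma \ref{analytic},
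\[
\E\bigl[e^{1/2-\iota_j}\mid\mathcal F_{t_j}\bigr]\le\tfrac9{10}e^{-1/2}+\tfrac1{10}e^{1/2}<1 .
\]
So \eqref{ville} gives $\iota_1+\dots+\iota_n\ge n/2-K$ for all $n$. Let $\ell(t)$ be the time for which the feedback has been on in $[0,t]$, and $n(t)$ the number of times it has been switched on. We conclude that
\begin{equation}\label{count}
\ell(t)\ge t/8-K,\qquad n(t)\le1+t/(2\tau).
\end{equation}

\textit{3rd step: decay.} Take $\alpha_0$ so small that $N\ge N_1$, where $N_1$ corresponds to $\rho$ and $2R_0$. While the feedback is on and $t<\theta$, inequality \eqref{decay} holds with $N'=0$. While it is off, \eqref{err}, \eqref{B1} and H2) give
\[
d\|Z\|_V^2\le C_2N(1+\|q_d\|^2)\|Z\|_V^2\,dt+d\M .
\]
Define
\[
\Gamma(t)=\nu\gamma N^2\ell(t)-C_2N\int_0^t(1+\|q_d\|^2)\,ds-2\rho N\,n(t).
\]
Let $\mathcal E=e^\Gamma\|S_NZ\|_V^2$ when the feedback is on, and $\mathcal E=e^\Gamma\|Z\|_V^2$ when it is off. By \eqref{weight}, $\mathcal E$ has no upward jumps. Stopped at $\theta$, it is therefore a local supermartingale. Applying \eqref{ville} conditionally on $\mathcal F_0$, we obtain $\|Z(t)\|_V^2\le\|Z(0)\|_V^2e^{K-\Gamma(t)}$ for $t\le\theta$. By \eqref{avg} and \eqref{count},
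\[
\Gamma(t)\ge\bigl(\nu\gamma N^2/8-(C_1C_2+1)N\bigr)t-K\ge\nu\gamma N^2t/16-K ,
\]
after decreasing $\alpha_0$ if necessary. This is \eqref{expo} with $c_0=\nu\gamma/32$.\finish

\section{Approximate controllability}\label{s6}

In this section $\alpha\ge0$ is arbitrary, and constants may depend on it. We first construct a flow, potential outside $\Oo_c$, which carries the fluid through $\Oo_c$ and back. The argument follows \cite{C96,CF}.

\begin{lemma}\label{flush}
Let $\mathcal C\subset\Oo$ be compact. There is a field $F\in C_c^\infty((0,1)\times\Oo_c)$ such that the flow $\Phi_s$ of $y=\mathbb PF$ has the following properties. First, $\Phi_1=\mathrm{id}$. Second, $\mathcal C$ is covered by finitely many open sets $O_j\subset\Oo$ such that $\Phi_s(O_j)\subset\Oo_c$ for all $s$ in some open interval $I_j\subset(0,1)$.
\end{lemma}

\proofof Let $\mathcal H=\{\mathbb PF:F\in C_c^\infty(\Oo_c)\}$. We claim that the values of these fields at any $x\in\Oo$ fill $\mathbb R^2$. If $x\in\Oo_c$, it suffices to use divergence-free $F$. Let $x\notin\Oo_c$ and $e\ne0$. Then
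\[
e\cdot\mathbb PF(x)=-\partial_e\Delta^{-1}\mathrm{div}\,F(x)=\int_{\Oo}\nabla h\cdot F ,
\]
where $h$ is the derivative in $x$, in the direction $e$, of the periodic or Neumann Green function with pole $x$. The function $h$ is harmonic in $\Oo\setminus\{x\}$ and unbounded near $x$. Hence $\nabla h$ does not vanish identically on $\Oo_c$, which proves the claim.

By the inverse function theorem, the orbits of the group generated by the flows of $\mathcal H$ are open in $\Oo$. Since $\Oo$ is connected, there is only one orbit. Thus every $x\in\mathcal C$ has a neighbourhood that is sent into $\Oo_c$ by a finite composition of such flows. Choose a finite subcover. For each of its members in turn, run the corresponding flows, pause, and run them backwards. A smooth change of the time parameter gives $F$.\finish

\begin{proposition}\label{steer}
Let $R,\eps>0$. For all sufficiently small $\delta>0$ the following holds. If $Y(0)$ and $Y_1$ are $\mathcal F_0$-measurable and have norm at most $R$ in $X$, there is an admissible control on $[0,\delta]$ with $\|U\|_V\le C(R,\eps,\delta)$ such that
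\[
\E\|Y(\delta)-Y_1\|_V^2\le\eps,\qquad[Y(\delta)]=[Y_1].
\]
Moreover, the solution with $U=0$ satisfies $\E\|Y(\delta)-Y(0)\|_V^2\le\eps$.
\end{proposition}

\proofof \textit{1st step: a linear problem.} Take $\psi\in C_c^\infty(\Oo)$, with $\psi=1$ on the torus. Apply Lemma \ref{flush} to its support, and write $\psi=\sum\psi_j$ with $\psi_j\in C_c^\infty(O_j)$. Let $\beta_j(s)$ increase smoothly from $0$ to $1$, with $\beta_j'$ compactly supported in $I_j$. Put $v_0=P_nY(0)$ and $v_1=P_nY_1$. Identifying vector fields with $1$-forms, define $\zeta(s)$ by
\[
\Phi_s^*\zeta(s)=\sigma(v_0)+\sum_j\beta_j(s)\,\psi_j\,\sigma(v_1-v_0).
\]
Cartan's formula gives
\[
\partial_s\zeta+\curl\zeta\times y+\nabla(y\cdot\zeta)=F_1:=\sum_j\beta_j'(s)\,(\Phi_s^{-1})^*\bigl(\psi_j\,\sigma(v_1-v_0)\bigr),
\]
and $F_1$ is supported in $\Oo_c$. Hence $v=\sigma^{-1}\mathbb P\zeta$ solves $\partial_s\sigma(v)+B(y,v)=F_1$ up to a gradient, with $v(0)=v_0$. Since $\Phi_1=\mathrm{id}$ and $\|\sigma(v_1-v_0)\|_{H^1}\le CR$,
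\begin{equation}\label{end}
\|v(1)-v_1\|_V\le\|(1-\psi)\sigma(v_1-v_0)\|\le CR\,\|1-\psi\|_{L^4}.
\end{equation}

\textit{2nd step: the control.} Let $s=t/\delta$ and $y_\delta(t)=\delta^{-1}y(s)+v(s)$, and set
\[
U(t)=\delta^{-2}\bigl(\sigma(\partial_sF)+B(y,y)\bigr)+\delta^{-1}\bigl(F_1+B(v,y)-\nu\Delta F\bigr).
\]
Since $Qy=QF$, this force is supported in $\Oo_c$. It is smooth and depends affinely on $(v_0,v_1)$, so it is $\mathcal F_0$-measurable and bounded. Up to a gradient, $r=Y-y_\delta$ satisfies
\[
d\sigma(r)=\bigl(\nu\Delta r-B(y_\delta,r)-B(r,Y)+f+\nu\Delta v-B(v,v)\bigr)dt+G(t,Y)\,dW_t .
\]
By \eqref{ident}, $|(B(y_\delta,r),r)|\le C\|y_\delta\|_{C^2}\|r\|_V^2$. Using H1), we obtain
\[
d\|r\|_V^2\le\bigl((C_y\delta^{-1}+C_n)\|r\|_V^2+C_n\bigr)dt+d\M ,
\]
where $C_y$ depends only on $y$, and $C_n$ depends on $y$, $\psi$, $n$ and $R$. As $\|r(0)\|_V\le R/n$, Gronwall's lemma gives
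\[
\E\|r(\delta)\|_V^2\le e^{C_y+C_n\delta}\bigl(R^2n^{-2}+C_n\delta\bigr).
\]
Also $y_\delta(\delta)=v(1)$ and $\|v_1-Y_1\|_V\le R/n$. We first choose $\psi$ so that \eqref{end} is small, then $n$ large, and finally $\delta$ small. This gives the estimate.

On the square all means vanish. On the torus $v(1)=v_1$, and $[r]$ is constant and equal to zero. Hence $[Y(\delta)]=[Y_1]$. The last assertion follows from the same computation with $y=0$ and $v\equiv v_0$.\finish

\section{Exact tracking and finiteness of the cost}\label{s7}

We first combine Sections \ref{s5} and \ref{s6} into a single attempt to capture the target. The attempt is abandoned at a stopping time $\theta$, and it succeeds if $\theta=\infty$. From now on constants may depend on $\alpha$, except for $\alpha_0$ and $c_0$, which are those of Proposition \ref{local1}.

\begin{proposition}\label{attempt}
Let $0\le\alpha\le\alpha_0$, $R\ge1$ and $T>0$. There is a constant $C_*$ with the following property. If $\|Y(0)\|_X\le R$ and $\|Y_d(0)\|_X\le R$, there are a stopping time $\theta$ with $P(\theta<\infty)\le1/2$ and an admissible control on $[0,\theta)$ with $\|U\|_V\le C_*$, such that:

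i) on $\{\theta=\infty\}$, we have $Z=0$ and $U=0$ for $t\ge T$ if $\alpha=0$, and $\sup_te^{c_0t/\alpha}\|Z(t)\|_V<\infty$ if $\alpha>0$;

ii) on $\{\theta<\infty\}$, we have $|[Y(\theta)]|\le\max\{1,|[Y(0)]|\}$, and also $\theta\le T$ if $\alpha=0$;

iii) $\displaystyle\E\int_0^\theta\bigl(\|Z\|_V^2+\|U\|_V^2\bigr)dt+\E\,\mathbf 1_{\{\theta<\infty\}}\bigl(\|q(\theta)\|^2+\|q_d(\theta)\|^2\bigr)\le C_*$.
\end{proposition}

\proofof Take $\tau\le T/2$ from Lemma \ref{analytic}. Let $\eps>0$ be small, and take $\delta<\tau$ from Proposition \ref{steer} for $3R$ and $\eps$. Put $U=0$ up to time $\tau-\delta$. If $\|q\|$ or $\|q_d\|$ exceeds $2R$ at that time, set $\theta=\tau-\delta$. On the complementary event $A$, apply Proposition \ref{steer} with $Y_1=Y_d(\tau-\delta)$, and apply its last assertion to $Y_d$. This gives
\[
\E\,\mathbf 1_A\|Z(\tau)\|_V^2\le4\eps,\qquad[Y(\tau)]=0\ \text{ on }A .
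\]
Let $A'=A\cap\{\sup_{t\le2\tau}\|e^{t\Lambda}q_d(t)\|\le2R\}$. Lemma \ref{analytic}, applied to both flows, gives $P(A')\ge4/5$.

\textit{Case $\alpha=0$.} On $A$, apply Proposition \ref{local0} on $[\tau,2\tau)$, with $\rho=\tau/2$ and $2R$ in place of $R$. This defines $\theta$. Put $U=0$ after $2\tau$. Then $P(\theta<\infty)\le1/5+C\eps$ with $C$ independent of $\eps$, and we choose $\eps$ so that this is at most $1/2$. Assertion i) follows from pathwise uniqueness. Assertion iii) follows from Lemma \ref{energy}, because the control is bounded and only the interval $[0,2\tau]$ contributes.

\textit{Case $\alpha>0$.} On $A$, set $\theta=\tau$ if $\|q_d(\tau)\|>2R$. Otherwise apply Proposition \ref{local1} from time $\tau$, which defines $\theta$ and $K$. We put $K=0$ in the remaining cases. Then $\E K\le K_0$, with $K_0$ independent of $\eps$. On $A'$ the attempt can fail only if $\|Z(\tau)\|_Ve^K\ge\eta$. By Markov's inequality,
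\[
P(\theta<\infty)\le\tfrac15+P(K>10K_0)+4\eps\eta^{-2}e^{20K_0}\le\tfrac12
\]
for small $\eps$. Assertion i) is \eqref{expo}. For $\tau\le t<\theta$ we have $\|Z(t)\|_V\le\eta\min\{1,e^{K-c_0(t-\tau)/\alpha}\}$. Hence
\[
\int_\tau^\theta\bigl(\|Z\|_V^2+\|U\|_V^2\bigr)dt\le C(1+K)\ \text{ on }A,\qquad\theta\le\tau+CK\ \text{ on }\{\theta<\infty\}.
\]
Together with Lemma \ref{energy}, this proves iii).

In both cases, $[Y(\theta)]=[Y(0)]$ if $\theta<\tau$, and $[Y(\theta)]=0$ if $\theta=\tau$. If $\tau<\theta<\infty$, then $|[Y(\theta)]|\le\|Z(\theta)\|\le1$. This proves ii).\finish

We can now state the main result. Recall that $\Oo$ is the torus or the square with the Navier-slip condition, that $\Oo_c$ is any nonempty open subset, that $\nu>0$ is arbitrary, and that H1) and H2) hold with arbitrary $L,\rho_0>0$.

\begin{theorem}\label{main}
Let $Y(0),Y_d(0)\in X$ be given, with $[Y_d(0)]=0$, and let $Y_d$ be the corresponding target.

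a) Let $\alpha=0$. For every $T>0$ there is an admissible control, with almost surely bounded paths in $L^2$ and vanishing after $T$, such that
\[
P\bigl(Y(t)=Y_d(t)\ \text{ for all }t\ge T\bigr)=1 .
\]

b) There are $\alpha_0,c_0>0$, depending only on $\nu$, $L$, $\rho_0$ and $\Oo_c$, such that for $0\le\alpha\le\alpha_0$ some admissible control satisfies
\[
\E\int_0^\infty\bigl(\|Y-Y_d\|_V^2+\|U\|_V^2\bigr)\,dt<\infty .
\]
With this control, almost surely, $Y=Y_d$ after a finite time if $\alpha=0$, and
\[
\sup_{t\ge0}\ e^{c_0t/\alpha}\,\|Y(t)-Y_d(t)\|_V<\infty\qquad\text{if }\alpha>0 .
\]

c) Let $\alpha\ge0$ be arbitrary, let $T,\eps>0$, and let $\xi\in L^2(\Omega;V)$ be $\mathcal F_{T-}$-measurable. Then some admissible control satisfies $\E\|Y(T)-\xi\|_V^2\le\eps$.
\end{theorem}

\proofof \textit{1st step: proof of a).} We make successive attempts, each starting at the moment the previous one is abandoned. For the $n$-th attempt we use Proposition \ref{attempt} with time $2^{-n}T$. As $R$ we take the least positive integer that bounds the current norms of $Y$ and $Y_d$ in $X$. This is allowed, because we can condition on each of the countably many values of $R$.

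The first $n$ attempts all fail with probability at most $2^{-n}$. So almost surely one attempt succeeds, after finitely many failures. Since $\sum_{n\ge1}2^{-n}T=T$, the two flows have merged by time $T$. Each path of $U$ consists of finitely many bounded pieces.

\textit{2nd step: proof of b).} Let $\Psi=\|q\|^2+\|q_d\|^2$. By \eqref{ens}, there is $R_1\ge1$ such that $d\Psi\le-c\Psi\,dt+d\M$ as long as $U=0$ and $\Psi\ge R_1^2$. Before each attempt we now wait, with $U=0$, until $\Psi\le R_1^2$. The expected integral of $\Psi$ over a waiting period is at most $c^{-1}$ times the expected value of $\Psi$ at its start. In particular, the period is finite almost surely.

By ii), we have $|[Y]|\le R_2:=\max\{1,|[Y(0)]|\}$ during every waiting period. Hence $\|Z\|_V^2\le(R_2^2+2)\Psi$ there, and all attempts can use the same $R=R_1+R_2$ and $T=1$. The $n$-th attempt takes place with probability at most $2^{1-n}$. By iii), the total expected cost is at most
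\[
C(R_2)\Bigl(\Psi(0)+C_*\sum_{n\ge1}2^{1-n}\Bigr)<\infty .
\]
Almost surely some attempt succeeds, and i) gives the remaining assertions.

\textit{3rd step: proof of c).} By martingale convergence and truncation, we may assume that $\xi$ is bounded in $X$ and $\mathcal F_{t_0}$-measurable for some $t_0<T$. Let $Y^0$ be the uncontrolled solution. Choose $R$ so large that $\|\xi\|_X\le R$ and
\[
\E\bigl[\|Y^0(T)-\xi\|_V^2\,;\ \sup\nolimits_{t\le T}\|Y^0(t)\|_X>R\bigr]\le\eps/2 .
\]
Take $\delta<T-t_0$ from Proposition \ref{steer} for $R$ and $\eps/2$. Apply that proposition on $[T-\delta,T]$ if $\|Y^0(T-\delta)\|_X\le R$, and put $U=0$ otherwise.\finish

The proof of a) is local in time, so it extends to dimension three. There we use the following result \cite{GZ}. For $\alpha=0$, data in $X\subset H^1(\T^3)$ and an admissible control, equation \eqref{state} has a unique maximal strong solution, which continues as long as its $H^1$ norm stays bounded.

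\begin{theorem}\label{three}
Let $\alpha=0$ and $\Oo=\T^3$, let $\Oo_c$ be open and nonempty, and assume H1) and H2). Let $Y(0)\in X$, and let $Y_d$ be a target with maximal existence time $T^*$. For every $T>0$ there are an admissible control and a stopping time $\theta_*$ such that, almost surely, $\theta_*\le T$, $\theta_*<T^*$, the strong solution $Y$ exists on $[0,\theta_*]$, and $Y(\theta_*)=Y_d(\theta_*)$.
\end{theorem}

\proofof Take $B(y,z)=\curl z\times y$. For $\alpha=0$, the proofs of Lemmas \ref{nonlin}, \ref{coerc} and \ref{flush} are unchanged, and Lemma \ref{small} holds in every dimension. The estimates in Propositions \ref{lyap}, \ref{local0} and \ref{steer} hold for the processes stopped before blow-up.

For Lemma \ref{analytic} we use $\mu_{j+l}\le\mu_j\mu_l$ and Agmon's inequality, as in \cite{FT}, to get
\[
|(\mu(Y\cdot\nabla Y),\mu\Delta Y)|\le C\|\mu q\|^{3/2}\|\Lambda\mu q\|^{3/2}.
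\]
This gives \eqref{ft} again, and hence the lemma. With $\mu=1$ it also covers controls with $\|U\|\le1$. So, given $R''$, a solution that starts in the ball of radius $R''$ of $X$ stays in the ball of radius $2R''$ for a time $\tau(R'')>0$, with probability at least $9/10$.

It remains to prevent blow-up during the steering phase. On the torus the flow $y$ depends only on $\Oo_c$. Since $(y_\delta\cdot\nabla\partial_ir,\partial_ir)=0$, the remainder in Proposition \ref{steer} satisfies
\[
d\|r\|_{H^1}^2\le\bigl(C_y\delta^{-1}\|r\|_{H^1}^2+C_n(1+\|r\|_{H^1}^6)\bigr)dt+d\M,\qquad d\langle\M\rangle\le C\|r\|_{H^1}^2dt ,
\]
and $\|r(0)\|_{H^1}\le CR$. Put $R'=e^{C_y}(CR+1)$, which is independent of $n$ and $\delta$. As $\delta\to0$, the probability that $\|r\|_{H^1}\le R'$ on $[0,\delta]$ tends to one. On this event the steering ends in a ball of $X$ whose radius $R''$ depends only on $R$ and $\Oo_c$.

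Now run the attempt of Proposition \ref{attempt} with $\tau\le\tau(R'')$. Abandon it also as soon as one of four bounds fails: the bound on $e^{t\Lambda}q_d$, the bound on $q$ before the steering, the bound on $r$ during it, and the bound on $Y$ after it. Each fails with probability at most $1/10$, so $P(\theta<\infty)\le2/5+C\eps\le1/2$. Both flows stay bounded in $H^1$ until the attempt is abandoned or they merge. We conclude by repeating the attempts as in the first step of the proof of Theorem \ref{main}.\finish

Finally, we show that H2) cannot be replaced by ordinary smoothness of $G$.

\begin{proposition}\label{nogo}
Let $\alpha=0$, $f=0$ and $\Oo=\T^2$, and suppose that $\Oo_c$ is not dense. There is a smooth map $G:V\to V^4$, bounded together with its derivatives and satisfying H1) and $G(0)=0$, with the following property. For some smooth $Y(0)$ and for every admissible control, $Y$ almost surely never reaches the target $Y_d=0$.
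\end{proposition}

\proofof Take two linearly independent smooth divergence-free fields $\varphi_1,\varphi_2$ supported in a disc disjoint from $\Oo_c$. Take divergence-free trigonometric polynomials $e_1,e_2$ of mean zero with $(e_i,\varphi_j)=\delta_{ij}$. For $i,j\in\{1,2\}$ define
\[
D_j(y)=\nu(y,\Delta\varphi_j)+(y\cdot\nabla\varphi_j,y),\qquad g^{ij}(y)=e^{-\|y\|^2}D_j(y)\,e_i .
\]
The $D_j$ are continuous polynomials on $V$, so $G=(g^{ij})$ has the stated properties. Whatever the control, $x_i=(Y,\varphi_i)$ satisfies
\[
dx_i=e^{-\|Y\|^2}\sum_jD_j(Y)\bigl(dW^{ij}+\delta_{ij}e^{\|Y\|^2}dt\bigr).
\]
Stop at time $n$, or earlier if $\|Y\|$ reaches $n$. By Girsanov's theorem, under an equivalent measure the stopped $x_1$ and $x_2$ are orthogonal martingales with the same quadratic variation. Hence $(x_1,x_2)$ is a time-changed planar Brownian motion. If $Y(0)=e_1$, it starts at $(1,0)$ and almost surely never visits the origin. Now let $n\to\infty$.\finish

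\begin{remark}
We comment on the scope of these results.

a) Near the target the control is the explicit law \eqref{feedback}. It uses the present error and a bound on the analytic norm of the target, and it needs no further knowledge of $f$ or $G$. When $G=0$, Proposition \ref{local0} gives local stabilization in finite time to a non-stationary flow whose future is unknown.

b) Viscosity damps the $k$-th mode at the rate $\nu|k|^2/(1+\alpha|k|^2)$, which increases to $\nu/\alpha$. The rate in Theorem \ref{main} b) therefore has the same order in $\alpha$ as the fastest viscous rate.

c) We do not prove exact tracking for $\alpha>0$, exponential tracking for large $\alpha$, or any of the results in domains with curved walls. In Theorem \ref{main} a) the cost of the control is finite almost surely. Finite expected cost is obtained in b), where there is no deadline.
\end{remark}

\begin{thebibliography}{99}\small

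\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, Observability inequalities and measurable sets, \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{AT} A. Azouani, E. S. Titi, Feedback control of nonlinear dissipative systems by finite determining parameters: a reaction-diffusion paradigm, \emph{Evol. Equ. Control Theory} 3 (2014).

\bibitem{BRS} V. Barbu, S. S. Rodrigues, A. Shirikyan, Internal exponential stabilization to a nonstationary solution for 3D Navier--Stokes equations, \emph{SIAM J. Control Optim.} 49 (2011).

\bibitem{BBJ} A. Biswas, Z. Bradshaw, M. S. Jolly, Data assimilation for the Navier--Stokes equations using local observables, \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021).

\bibitem{CC16} N. Chemetov, F. Cipriano, Well-posedness of stochastic second grade fluids, \emph{J. Math. Anal. Appl.} 454 (2017).

\bibitem{CC17} N. Chemetov, F. Cipriano, Optimal control for two-dimensional stochastic second grade fluids, \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1706.05526.

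\bibitem{CC25} N. Chemetov, F. Cipriano, Optimal control of Newtonian fluids in a stochastic environment, \emph{SIAM J. Math. Anal.} 57 (2025).

\bibitem{C96} J.-M. Coron, On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions, \emph{ESAIM Control Optim. Calc. Var.} 1 (1996).

\bibitem{CF} J.-M. Coron, A. V. Fursikov, Global exact controllability of the 2D Navier--Stokes equations on a manifold without boundary, \emph{Russian J. Math. Phys.} 4 (1996).

\bibitem{CMS} J.-M. Coron, F. Marbach, F. Sueur, Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{CN} J.-M. Coron, H.-M. Nguyen, Null controllability and finite time stabilization for the heat equations with variable coefficients in space in one dimension via backstepping approach, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

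\bibitem{EMZ} L. Escauriaza, S. Montaner, C. Zhang, Analyticity of solutions to parabolic evolutions and applications, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{FT} C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989).

\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, Exact controllability of the Navier--Stokes and Boussinesq equations, \emph{Russian Math. Surveys} 54 (1999).

\bibitem{GZ} N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system, \emph{Adv. Differential Equations} 14 (2009).

\bibitem{HLP} V. Hern\'andez-Santamar\'ia, K. Le Balc'h, L. Peralta, Statistical null-controllability of stochastic nonlinear parabolic equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 10 (2022).

\bibitem{KC} K. Kinra, F. Cipriano, Global-in-time optimal control of stochastic third-grade fluids with additive noise, arXiv:2506.14145.

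\bibitem{LXZ} Z. Liu, S. Xiang, Z. Zhang, Exponential mixing for the stochastic Navier--Stokes equation with localized noise, arXiv:2608.28964.

\bibitem{Lu} Q. L\"u, Some results on the controllability of forward stochastic heat equations with control on the drift, \emph{J. Funct. Anal.} 260 (2011).

\bibitem{Ma} J. C. Mattingly, The dissipative scale of the stochastic Navier--Stokes equation: regularization and analyticity, \emph{J. Stat. Phys.} 108 (2002).

\bibitem{NR} V.-S. Ngo, G. Raugel, Approximate controllability of second-grade fluids, \emph{J. Dyn. Control Syst.} 27 (2021).

\bibitem{RS} P. A. Razafimandimby, M. Sango, Strong solution for a stochastic model of two-dimensional second grade fluids: existence, uniqueness and asymptotic behavior, \emph{Nonlinear Anal.} 75 (2012).

\bibitem{Sh} A. Shirikyan, Control and mixing for 2D Navier--Stokes equations with space-time localised noise, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

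\bibitem{TC} Y. Tahraoui, F. Cipriano, Optimal control of third grade fluids with multiplicative noise, arXiv:2306.13231.

\bibitem{TZ} S. Tang, X. Zhang, Null controllability for forward and backward stochastic parabolic equations, \emph{SIAM J. Control Optim.} 48 (2009).

\bibitem{Ve} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999).

\bibitem{Xi} S. Xiang, Small-time local stabilization of the two-dimensional incompressible Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023).

\end{thebibliography}

\end{document}
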